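\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\gs}{g_{\mathrm{std}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{llarull}{Theorem (Llarull)}
\newtheorem*{question}{Question}
\newtheorem*{corA}{Corollary A}
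\newtheorem*{corB}{Corollary B}

\begin{document}

\title{Llarull's theorem for volume-nonincreasing maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Llarull's theorem, a metric $g$ on the $n$-sphere with $\scal_g\ge n(n-1)$ and $g\ge\gs$ is round.
We show that only the comparison of volumes has to be sharp: it suffices that $dV_g\ge dV_{\gs}$ and $g\ge(1-\eps_n)\gs$.
The same holds for maps from spin manifolds which are one-to-one over a set of definite size, and hence for surjective maps from spin manifolds whose volume stays a definite amount below twice that of the sphere.
We also obtain Bishop's volume inequality under a scalar curvature bound, with rigidity and stability, for all metrics $C^0$-close to the round one.
The coarse bound on lengths cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Write $\S^n=(S^n,\gs)$ for the unit sphere and $\omega$ for its volume.
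We begin by recalling \cite[Theorem~B]{Ll}.

\begin{llarull}
Suppose that $M$ is a closed connected Riemannian spin manifold of dimension $n\ge2$ with $\scal\ge n(n-1)$.
Then every smooth $1$-Lipschitz map $f\colon M\to\S^n$ of nonzero degree is an isometry.
\end{llarull}

In particular, the round metric cannot be enlarged without lowering its scalar curvature somewhere.
Much is known about the role of the individual hypotheses:
\begin{itemize}[label=$\triangleright$,leftmargin=5mm]
\item the proof uses the singular values $\lambda_i$ of $df$ through the inequality $\sum_{i\ne j}\lambda_i\lambda_j\le\scal$, which leads to the versions for area-nonincreasing maps in \cite{Ll,Li};
\item for $1$-Lipschitz maps the spin condition is unnecessary \cite{WWXZ};
\item the rigidity is stable under a bound on the Poincar\'e constant \cite{HZ};
\item for $n\ge3$, surjectivity is no substitute for nonzero degree \cite[Theorem~2]{BZ};
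\item if $\Ric\ge n-1$, then a surjective map with $|\det df|\le1$ already forces $M$ to be round \cite[Theorem~1]{BZ}.
\end{itemize}

The last result, due to B\"ar and Zeidler, says that under a Ricci bound only volumes matter.
It rests on Bishop's inequality, which is false for scalar curvature.
One may nevertheless ask whether Llarull's theorem is also, at heart, a statement about volume.

\begin{question}
Is $M$ still forced to be round if $f$ may expand lengths and areas, provided that it does not expand volumes?
\end{question}

The pointwise Dirac operator estimate points the wrong way here.
If $\lambda_1\cdots\lambda_n=1$ and $n\ge3$, then $\sum_{i\ne j}\lambda_i\lambda_j>n(n-1)$ unless $df$ is an isometry.
Nor can the two hypotheses be merged into $\scal\ge n(n-1)|\det df|^{2/n}$, because the Gauss map of every ellipsoid satisfies this inequality.
Still, the answer is ``yes'' for maps which are somewhere one-to-one, as long as lengths are expanded by a small fixed factor.

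We say that $f$ is \emph{one-to-one over a set} if each point of that set has exactly one preimage.

\begin{theorem}\label{main}
For every $n\ge3$ and $\kappa>0$ there is an $\eps>0$ with the following property.
Let $M$ be a closed connected Riemannian spin $n$-manifold with $\scal\ge n(n-1)$.
Let $f\colon M\to\S^n$ be a smooth $(1+\eps)$-Lipschitz map which is one-to-one over a set of volume at least $\kappa$.

If $|\det df|\le1$, then $M$ is isometric to $\S^n$ and $f$ is a volume-preserving diffeomorphism.

More generally, let $\rho\colon\S^n\to[1-\eps,1+\eps]$ be continuous with $(\rho\circ f)\,|\det df|\le1$.
Then $\int_{\S^n}\rho\le\omega$.
If equality holds, then $M$ is isometric to $\S^n$ and $f$ is a diffeomorphism with $(\rho\circ f)\,|\det df|=1$.
\end{theorem}

No bound on the volume, the diameter, the Ricci curvature or the Poincar\'e constant of $M$ is assumed.
The map $f$ need not be an isometry: every volume-preserving diffeomorphism of $\S^n$ which is $C^1$-close to the identity satisfies the hypotheses.
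For $f=\id$ we obtain the following strengthening of \cite[Theorem~A]{Ll}.

\begin{corA}
For $n\ge3$ there are $\eps_n,C_n>0$ such that the following holds for every metric $g$ on $S^n$ with $\scal_g\ge n(n-1)$ and $g\ge(1-\eps_n)\gs$.
\begin{enumerate}[\upshape(i)]
\item If $dV_g\ge dV_{\gs}$, then $g$ is isometric to $\gs$.
\item If $g\le(1+\eps_n)\gs$, then $\vol(S^n,g)\le\omega$, with equality only if $g$ is isometric to $\gs$.
Moreover,
\[
\inf_{\phi\in\mathrm{Diff}(S^n)}\int_{\S^n}|g-\phi^*\gs|^2\le C_n\big(\omega-\vol(S^n,g)\big).
\]
\end{enumerate}
\end{corA}

Yuan \cite{Yu} proved the volume inequality in (ii) for metrics $C^2$-close to $\gs$.
Jiang, Li and Wang \cite{JLW} proved it when $\Ric\ge(1-\eps_n)(n-1)$, using Perelman's entropy, and thereby confirmed a conjecture of Bray.
Under the one-sided bound in (i), the metric may have thin necks and arbitrarily large volume.

Theorem~\ref{main} also yields a scalar curvature version of \cite[Theorem~1]{BZ} with no hypothesis on the degree.

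\begin{corB}
For $n\ge3$ and $V<2\omega$ there is an $\eps>0$ with the following property.
Let $M$ be a closed connected Riemannian spin $n$-manifold with $\scal\ge n(n-1)$ and $\vol(M)\le V$.
If there is a smooth surjective $(1+\eps)$-Lipschitz map $f\colon M\to\S^n$ with $|\det df|\le1$, then $M$ is isometric to $\S^n$ and $f$ is a diffeomorphism.
\end{corB}

Our second theorem shows that some control of lengths is indispensable, and that $\eps$ must tend to zero as $n\to\infty$.

\begin{theorem}\label{example}
Let $n\ge3$ and $\tau>0$.
Then there are a metric $g$ on $S^n$ with $\scal_g\ge n(n-1)$ and a $\sqrt{n/(n-2)}$-Lipschitz diffeomorphism $f\colon(S^n,g)\to\S^n$ with $|\det df|\le\tau$.
\end{theorem}

Theorem~\ref{main} has three limitations.
The constant $\eps$ comes from a compactness argument and is not explicit.
The proof uses the spin condition.
Finally, being one-to-one over a set of positive volume implies $\deg f=\pm1$, and we do not know whether nonzero degree would suffice.

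The proof keeps the gradient term of the Lichnerowicz formula, as in the stability argument of Hirsch and Zhang \cite{HZ}, and shows that it outweighs the loss in the curvature term.
This can only work after the diffeomorphism freedom has been removed.
Since $M$ need not be close to $\S^n$ in any strong sense, no slice theorem is available.
Instead we minimize a truncated strain over almost isometric diffeomorphisms of $\S^n$, and we build competitors from the harmonic spinor by means of the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}.
A blow-up then reduces the problem to the classical Weitzenb\"ock formula for trace-free, divergence-free tensors on $\S^n$.

\section{Proof of Theorem~\ref{main}}

Let $M$, $f$ and $\rho$ be as in the theorem, with $\eps$ small, and put
\[
\delta=\omega-\int_{\S^n}\rho,\qquad R_0=n(n-1).
\]
The letters $c$ and $C$ denote positive constants depending only on $n$ and $\kappa$.
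We write $\|\cdot\|$ for $L^2$-norms and $\Delta=\dv\nabla$.

Let $Z$ be the set of regular values of $f$ with exactly one preimage.
By Sard's theorem $\vol(Z)\ge\kappa$.
We orient $M$ so that $\deg f=1$ and set
\[
\theta=(\rho\circ f)\det df\in[-1,1].
\]
Then $\theta>0$ on $f^{-1}(Z)$.
Consider the quadratic form
\[
\cE(u)=\int_M|du|^2+(1-\theta)u^2
\]
on $H^1(M)$.
Let $\mu\ge0$ be its lowest eigenvalue and $z>0$ a corresponding eigenfunction.
Our first lemma shows that functions of small energy live on a single sheet of $f$.

\begin{lemma}\label{sheet}
\begin{enumerate}[\upshape(a)]
\item Every $u\in H^1(M)$ satisfies $\|u\|^2\le C\int_M|du|^2+(1+\theta)u^2$.
\item If $u\ge0$ and $\|u\|=\|z\|$, then $\|u-z\|^2\le C\,\cE(u)$.
\item Suppose that $\mu\le c$.
After rescaling $z$, there is a measurable set $G\subseteq M$ on which $f$ is injective and $\theta\ge\frac12$, such that
\[
\|z-1_G\|^2+\vol\big(\S^n\setminus f(G)\big)+\int_G(1-\theta)\le C\mu .
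\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a function $v$ on $M$ let $f_*v(y)=\sum_{f(x)=y}\operatorname{sign}(\det d_xf)\,v(x)$.
For every $(n-1)$-form $\gamma$ on $\S^n$ we have $\int f_*v\,d\gamma=-\int dv\wedge f^*\gamma$.
Hence the total variation of $f_*v$ is at most $C$ times that of $v$.

Call a measurable set $Z'\subseteq Z$ \emph{large} if $\vol(Z')\ge\kappa/2$.
For such a set, the $L^1$-Poincar\'e inequality on $\S^n$ gives
\[
\Big|\int_M\theta u^2\Big|=\Big|\int_{\S^n}\rho\,f_*(u^2)\Big|\le C\|u\|\,\|du\|+C\int_{Z'}(u\circ f^{-1})^2 .
\]
Therefore, for either choice of sign,
\begin{equation}\label{poincare}
\|u\|^2\le C\int_M\big(|du|^2+(1\pm\theta)u^2\big)+C\int_{Z'}(u\circ f^{-1})^2 .
\end{equation}
Taking the plus sign and $Z'=Z$ proves (a), because $1+\theta\ge1$ on $f^{-1}(Z)$.

The minus sign shows that $\|u\|^2\le C\cE(u)$ whenever $u$ vanishes over a large set.
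This applies to the positive or to the negative part of a second eigenfunction, so the second eigenvalue of $\cE$ is at least $c$.
For $u$ as in (b), write $u=sz+u'$ with $u'\perp z$.
Then $0\le s\le1$ and $(1-s)^2\|z\|^2\le\|u'\|^2\le C\cE(u)$, which proves (b).

For (c), rescale $z$ so that $1$ is a median of $z\circ f^{-1}$ on $Z$.
Since $z\le1$ over a large set and $\mu$ is small, \eqref{poincare} gives $\|z\|\le C$, and so $\cE(z)\le C\mu$.
Each of the functions $(z-1)_+$ and $\min\{z,(1-z)_+\}$ vanishes over a large set and has energy at most $\cE(z)$.
Thus
\[
\int_M\dist(z,\{0,1\})^2\le C\mu .
\]
It follows that $\int_{\{1/3<z<2/3\}}|dz|\le C\mu$.
By the coarea formula, $A=\{z>s\}$ has perimeter at most $C\mu$ for some $s\in(\frac13,\frac23)$.
We also have $\|z-1_A\|^2+\int_A(1-\theta)\le C\mu$.

The integer-valued function $f_*1_A$ has total variation at most $C\mu$ and equals $1$ on a large set.
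Hence $\int|f_*1_A-1|\le C\mu$.
Remove from $A$ the points with $\theta<\frac12$, which have volume at most $C\mu$.
The remaining set $A'$ satisfies
\[
\int_{A'}\det df\le\omega+C\mu,\qquad \vol(f(A'))\ge\omega-C\mu .
\]
By the area formula, the points of $A'$ which share their image with another point of $A'$ have volume at most $C\mu$.
Removing them leaves the desired set $G$.
\end{proof}

In the situation of (c), both $\vol(G)$ and $\|z\|$ lie between $c$ and $C$.

Next we allow for a change of coordinates on the sphere.
Fix a small number $\eta\ge\eps$.
Let $\cD$ be the set of orientation-preserving diffeomorphisms $\phi$ of $\S^n$ for which all singular values of $d\phi$ lie in $[1-\eta,1+\eta]$.
For $\phi\in\cD$ put
\[
F=\phi\circ f,\qquad J=\det dF,\qquad \rho_\phi=\frac{\rho}{\det d\phi}\circ\phi^{-1}.
\]
Then $\theta=(\rho_\phi\circ F)J$, $|\rho_\phi-1|\le C\eta$ and $\int(1-\rho_\phi)=\delta$.

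At a point of $M$ choose oriented orthonormal bases with $dF(e_i)=\lambda_i\bar e_i$, where now $\lambda_i\in\R$, and set
\[
\alpha=\Big(\sum_i(|\lambda_i|-1)^2\Big)^{1/2},\quad
P=\sum_{i\ne j}|\lambda_i\lambda_j|,\quad
\Xi=P-R_0-2(n-1)(|J|-1).
\]
We call $\alpha$ the \emph{strain} of $F$.
The function $\Xi$ is the error made in replacing Llarull's curvature term by the Jacobian.
Since $|\theta|-C\eta\le|\lambda_i|\le1+3\eta$, we have
\begin{equation}\label{strain}
\alpha\le C(\eta+1-|\theta|),\qquad \alpha^2\le C\min\{\alpha,\eta\}^2+C(1-|\theta|).
\end{equation}
Moreover,
\begin{equation}\label{xi}
\Xi\le(n-2)\alpha^2+C\alpha^3,\qquad \Xi\le C\eta\alpha .
\end{equation}
Indeed, in the variables $x_i=|\lambda_i|-1$ one has $\Xi=(n-2)\big(\sum x_i^2-(\sum x_i)^2\big)+O(|x|^3)$, which gives the first inequality.
For the second, note that $\Xi$ is affine in each $|\lambda_i|$ and vanishes at $(1,\dots,1)$.
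At a vertex of $[0,1]^n$ with $k<n$ entries equal to $1$, it equals $k(k-1)-(n-1)(n-2)\le0$.
So $\Xi\le0$ on this cube.
The point $(|\lambda_i|)$ is within distance $C\eta$ of the cube, and $|\nabla\Xi|\le C\alpha$ on the shortest segment to it.

We now recall the spinors in Llarull's argument.
Let $\cH=\mathrm{Hom}(F^*\Sigma\S^n,\Sigma M)$, where both complex spinor bundles are built from the same irreducible Clifford module.
Vectors tangent to $M$ act on $\cH$ from the left, and vectors tangent to $\S^n$ act from the right.
Let $\cH^0=\cH$ if $n$ is odd, and let $\cH^0$ consist of the grading-preserving homomorphisms if $n$ is even.
In both cases the fiber of $\cH^0$ is a copy of the even Clifford algebra.
The operators
\[
\sigma_i\Psi=-e_i\Psi\bar e_i
\]
are commuting self-adjoint involutions.
Their joint eigenspaces in $\cH^0$ are lines, one for each choice of $n$ signs with product $+1$.

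Put $T=\sum\lambda_i\sigma_i$ and $\tau=\sum|\lambda_i|$.
For $r\in[-1,1]$ consider the metric connection $\nabla^r_X\Psi=\nabla_X\Psi-\frac r2\Psi\,dF(X)$ on $\cH$.
Its Dirac operator is $D_r=D_0+\frac r2T$, and the Lichnerowicz formula reads
\begin{equation}\label{lich}
D_r^2=(\nabla^r)^*\nabla^r+\frac{\scal}4-\frac{1-r^2}4\sum_{i\ne j}\lambda_i\lambda_j\sigma_i\sigma_j .
\end{equation}
If $n$ is even, then $D_0$, as an operator from $\cH^0$ to its complement, has index $\chi(S^n)\deg F=2$, see \cite{Ll,GS}.
If $n$ is odd, then the family $(D_r)_{r\in[-1,1]}$ has spectral flow $\pm\deg F$, see \cite{LSW,Ba}.
We can therefore fix $r$ and a space $K\subseteq\ker D_r$ of sections of $\cH^0$ such that
\[
r=0\text{ and }\dim K=2\quad\text{if $n$ is even},\qquad \dim K=1\quad\text{if $n$ is odd}.
\]

For $\Psi\in K$ and $w=|\Psi|$, formula \eqref{lich} gives
\begin{equation}\label{bochner}
2\Delta(w^2)=W-(P-R_0)w^2,
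\end{equation}
where $W$ is the following sum of nonnegative terms:
\[
W=4|\nabla^r\Psi|^2+(\scal-R_0)w^2+r^2Pw^2+(1-r^2)\langle(\tau^2-T^2)\Psi,\Psi\rangle .
\]
Integrating \eqref{bochner} and inserting the definition of $\Xi$, we find
\begin{equation}\label{balance}
\int_M\big(W+2(n-1)(1-|\theta|)w^2\big)=\int_M\Xi w^2+2(n-1)I,
\end{equation}
where $I=\int_M(1-\rho_\phi\circ F)|J|\,w^2$.
All errors will be measured by
\[
q=\max_{\Psi\in K,\ \|\Psi\|=1}\int_M\big(W+(1-|\theta|+\alpha^2)w^2\big).
\]

At points with $\alpha\le1/(2\sqrt n)$, let $\pi_\pm$ be the orthogonal projection of $\cH^0$ onto the subspace where $\sigma_i=\pm\operatorname{sign}\lambda_i$ for all $i$.
Elsewhere put $\pi_\pm=0$.
These projections have rank at most one.
Moreover, $\pi_+=0$ unless $\theta>0$, and $\pi_-=0$ unless $(-1)^n\theta>0$.

\begin{lemma}\label{spinor}
We have $q\le C\eta$, $|r|\le Cq$ and $\cE(|\Psi|)\le Cq\|\Psi\|^2$ for all $\Psi\in K$.
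In particular, $\mu\le Cq$.
Furthermore, some nonzero $\Psi\in K$ satisfies $\|\Psi-\pi_+\Psi\|^2\le Cq\|\Psi\|^2$.
\end{lemma}

\begin{proof}
Let $\Psi\in K$ with $\|\Psi\|=1$.
The right-hand side of \eqref{balance} is at most $C\eta$, so $q\le C\eta$ by \eqref{strain}.
From \eqref{bochner} we get $R_0\le\int Pw^2\le R_0+q$.
Hence $r^2\le q/R_0\le\frac12$.
Since $(\tau-|T|)^2\le\tau^2-T^2$ and $|\tau-n|\le\sqrt n\,\alpha$, it follows that $\|(|T|-n)\Psi\|^2\le Cq$.
Where $\alpha\le1/(2\sqrt n)$, we have $|T|\le n-\frac32$ on the common kernel of $\pi_+$ and $\pi_-$.
Consequently,
\begin{equation}\label{lines}
\|\Psi-\pi_+\Psi-\pi_-\Psi\|^2\le Cq,\qquad \|(n-T)\Psi-2n\,\pi_-\Psi\|^2\le Cq .
\end{equation}

To separate the two components we use Friedrich's estimate \cite{Fr}.
Choose $r_0\in\{\pm1\}$ with $r_0r\ge0$ and put $D=r_0D_{r_0}$.
Then $D\Psi=\frac{1-|r|}2T\Psi$.
As $\tau^2\le\frac n{n-1}(P+\alpha^2)$, this gives
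\begin{equation}\label{upper}
\|D\Psi\|^2\le\tfrac14(1-|r|)^2(n^2+Cq).
\end{equation}
For $r=r_0$ the last term in \eqref{lich} vanishes, so every section $\Phi$ of $\cH$ satisfies
\begin{equation}\label{friedrich}
\int_M\sum_i\big|\nabla^{r_0}_{e_i}\Phi\pm\tfrac{r_0}2e_i\Phi\big|^2\le\big\|(D\mp\tfrac12)\Phi\big\|^2-\tfrac{(n-1)^2}4\|\Phi\|^2 .
\end{equation}
Thus all eigenvalues $\nu$ of $D$ have $|\nu|\ge\frac n2$, and \eqref{upper} yields $|r|\le Cq$.

Expand $\Psi=\sum\Psi_\nu$ in eigensections of $D$ and let $\Psi_-=\sum_{\nu<0}\Psi_\nu$.
By \eqref{upper} we have $\sum(\nu^2-\frac{n^2}4)\|\Psi_\nu\|^2\le Cq$.
Both $(|\nu|-\frac n2)^2$ and $(|\nu|-\frac12)^2-\frac{(n-1)^2}4$ are at most $\nu^2-\frac{n^2}4$.
The first bound gives $\|(n-T)\Psi-2n\Psi_-\|^2\le Cq$.
The second controls the right-hand side of \eqref{friedrich} for $\Phi=\Psi_-$.
Using \eqref{lines} and Kato's inequality, we obtain
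\begin{equation}\label{minus}
\|\Psi_--\pi_-\Psi\|^2+\big\|d|\Psi_-|\big\|^2\le Cq .
\end{equation}

Suppose that $n$ is odd.
Then $1+\theta=1-|\theta|$ wherever $\pi_-\ne0$.
By \eqref{minus} and Lemma~\ref{sheet}(a), $\|\Psi_-\|^2\le Cq$.
Hence $\|\Psi-\pi_+\Psi\|^2\le Cq$.
In particular $\int_{\{\theta\le0\}}w^2\le Cq$, and so $\cE(w)\le Cq$.

Suppose that $n$ is even.
Then both $\pi_+$ and $\pi_-$ vanish where $\theta\le0$, so \eqref{lines} and \eqref{minus} give $\cE(w)+\cE(|\Psi_-|)\le Cq$.
Choose an orthonormal basis $\Psi^1,\Psi^2$ of $K$ with $\Psi^1_-\perp\Psi^2_-$ and $a_1\le a_2$, where $a_k=\|\Psi^k_-\|$.
It remains to show that $a_1^2\le Cq$, and we may assume $a_1>0$.
Put $\Phi^k=\Psi^k/a_k$.
Each of the four sections
\[
\Phi=\Phi^1,\quad\Phi^2,\quad(\Phi^1+\Phi^2)/\sqrt2,\quad(\Phi^1+i\Phi^2)/\sqrt2
\]
has $\|\Phi_-\|=1$ and $\|\Phi\|\le1/a_1$.
By Lemma~\ref{sheet}(b) and \eqref{minus}, each $|\pi_-\Phi|$ is within $C\sqrt q/a_1$ of $z/\|z\|$ in $L^2$.
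But there are no complex numbers $\ell_1,\ell_2$ for which $\ell_1$, $\ell_2$, $(\ell_1+\ell_2)/\sqrt2$ and $(\ell_1+i\ell_2)/\sqrt2$ all have modulus $1$.
Since $\pi_-$ has rank at most one, compactness and homogeneity give the pointwise inequality
\[
\sum_\Phi\big(|\pi_-\Phi|-z/\|z\|\big)^2\ge c\,z^2/\|z\|^2 .
\]
Integration yields $c\le Cq/a_1^2$.
\end{proof}

Taking $\eta=\eps$ and $\phi=\id$, we see that $\mu\le C\eps$.
So Lemma~\ref{sheet}(c) applies, and it provides a set $G$ which does not depend on $\phi$.
On $G$ we have $J\ge\frac13$, and $dF^{-1}$ is bounded.
We define the truncated strain energy
\[
Q(\phi)=\int_G\min\{\alpha,\eta\}^2,\qquad Q_0=\inf_{\phi\in\cD}Q(\phi).
\]
By \eqref{strain} with $\eta=\eps$, the strain of $f$ is at most $C(\eps+1-\theta)$ on $G$.
Hence
\begin{equation}\label{Qsmall}
Q_0\le Q(\id)\le C\eps .
\end{equation}

\begin{proposition}\label{apriori}
For every $\phi\in\cD$ we have $q\le C\big(Q(\phi)+\max\{\delta,0\}\big)$.

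If $Q_0=0$ and $\delta\le0$, then $\delta=0$, $\theta\equiv1$, $f$ is a diffeomorphism and $M$ is isometric to $\S^n$.
\end{proposition}

\begin{proof}
Let $\Psi\in K$ with $\|\Psi\|=\|z\|$.
Lemmas~\ref{sheet} and~\ref{spinor} give
\begin{equation}\label{weight}
\|w-1_G\|^2+\vol\big(\S^n\setminus F(G)\big)+\int_G(1-\theta)\le Cq .
\end{equation}
Since $|1-\rho_\phi|\le C\eta$ and $\int(1-\rho_\phi)=\delta$, it follows that
\begin{equation}\label{I}
I=\delta+2\int_G(1-\rho_\phi\circ F)\,J\,(w-1)+O(\eta q).
\end{equation}
On $G$ we have
\begin{equation}\label{rho}
(1-\rho_\phi\circ F)J=(J-1)+(1-\theta).
\end{equation}
The square of this function is thus at most $C\min\{\alpha,\eta\}^2+C\eta(1-\theta)$.
Writing $Q=Q(\phi)$, we get $I\le\delta+C\sqrt{(Q+\eta q)q}+C\eta q$.

By \eqref{strain} and \eqref{xi} we have $\Xi\le C\min\{\alpha,\eta\}^2+C\eta(1-|\theta|)$.
Also $\int_M\min\{\alpha,\eta\}^2w^2\le2Q+C\eta^2q$ by \eqref{weight}.
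Insert these bounds into \eqref{balance}, estimate $\int\alpha^2w^2$ by \eqref{strain}, and maximize over $\Psi$.
The result is
\[
q\le C\big(Q+\max\{\delta,0\}+\sqrt{Qq}+\sqrt\eta\,q\big).
\]
For small $\eta$ this proves the first assertion.

Now let $Q_0=0$ and $\delta\le0$.
Along a minimizing sequence $\phi_k$ we have $q\to0$, so $\mu=0$ and $\theta\equiv1$.
Thus $f$ is a covering, hence a diffeomorphism, and $G$ has full measure.
The strain of $F_k=\phi_k\circ f$ is bounded and tends to zero in measure.
Therefore $\vol(M)=\lim\int\det dF_k=\omega$.
As $\int\rho=\int_M\theta=\vol(M)$, this gives $\delta=0$.

A subsequence of the $F_k$ converges uniformly to a surjective map.
The limit is $1$-Lipschitz because the operator norm is convex.
A surjective $1$-Lipschitz map between closed connected Riemannian manifolds of the same dimension and volume is an isometry \cite[Proposition~4]{BZ}.
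\end{proof}

To exploit the definition of $Q_0$, we need a way of producing elements of $\cD$.
For a linear map between oriented Euclidean spaces of equal dimension, let $\dist_+$ denote its Hilbert--Schmidt distance from the orientation-preserving isometries.
We use the following estimate, proved in \cite{FJM} for $p=2$ and in \cite[Section~2.4]{CS} for $1<p<\infty$.
If $B\subset\R^{n+1}$ is a ball and $Y\in W^{1,p}(B,\R^{n+1})$, then there is an $A\in\mathrm{SO}(n+1)$ with
\begin{equation}\label{fjm}
\|dY-A\|_{L^p(B)}\le C(n,p)\,\|\dist_+dY\|_{L^p(B)} .
\end{equation}

\begin{lemma}\label{trunc}
There is a constant $c_0=c_0(n)>0$ with the following property.
Let $\Lambda\colon\S^n\to\S^n$ be a Lipschitz map and $s=\dist_+d\Lambda$.
Assume that
\[
m=\eta^{-3/2}\int_{\{s>c_0\eta\}}s^{3/2}
\]
is at most $c$.
Then there are a set $E$ with $\vol(E)\le Cm$ and maps $\phi_k\in\cD$ such that $(\phi_k,d\phi_k)\to(\Lambda,d\Lambda)$ almost everywhere outside $E$.
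\end{lemma}

\begin{proof}
Let $E$ be the set where the maximal function of $s^{3/2}$ exceeds $2(c_0\eta)^{3/2}$.
The weak type inequality gives $\vol(E)\le Cm$.
Hence $d_E=\dist(\cdot,\S^n\setminus E)$ is at most $\frac14$ if $m$ is small.
For $k\ge8$ choose a smooth function $\ell$ with $d_E+\frac1k\le\ell\le d_E+\frac2k$ and $|d\ell|\le2$.

Extend $\Lambda$ to $\R^{n+1}$ by $\hat\Lambda(y)=|y|\Lambda(y/|y|)$, so that $\dist_+d_y\hat\Lambda\le s(y/|y|)$.
Let $\chi$ be an even mollifier supported in the unit ball, and define
\[
Y(x)=\int\hat\Lambda(x+\ell(x)v)\,\chi(v)\,dv,\qquad x\in\S^n .
\]
The radial projection of the ball $B=B_{\ell(x)}(x)$ lies in a spherical ball of radius $C\ell(x)$ centered outside $E$.
By \eqref{fjm} with $p=\frac32$, there is an $A\in\mathrm{SO}(n+1)$ such that the mean of $|d\hat\Lambda-A|$ over $B$ is at most $Cc_0\eta$.
Here $C$ does not depend on $c_0$.
Since $\int v\chi(v)\,dv=0$ and $\hat\Lambda(y)=d_y\hat\Lambda(y)$, we obtain
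\[
|Y(x)-Ax|+\big|d_xY-A|_{T_x\S^n}\big|\le Cc_0\eta .
\]

For small $c_0$, the smooth map $\phi_k=Y/|Y|$ therefore preserves orientation and has singular values in $[1-\eta,1+\eta]$.
Being a covering of $\S^n$, it belongs to $\cD$.
Outside $E$ we have $\ell\to0$ as $k\to\infty$, which gives the convergence at all Lebesgue points of $d\hat\Lambda$ there.
\end{proof}

The main step is to show that the volume deficit controls the optimal strain.

\begin{proposition}\label{key}
There are arbitrarily small $\eps>0$, depending only on $n$ and $\kappa$, such that with $\eta=\eps^{1/3}$ all triples $(M,f,\rho)$ as in Theorem~\ref{main} satisfy $\delta\ge\eps Q_0$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of triples with $\eps\to0$ and $\delta<\eps Q_0$.
We suppress the index and pass to subsequences freely.
Proposition~\ref{apriori} shows that $Q_0>0$.
Choose $\phi\in\cD$ with
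\[
t^2:=Q(\phi)\le(1+\eps)Q_0 .
\]
Then $q\le Ct^2$, and $t/\eta\to0$ by \eqref{Qsmall}.
Let $\Psi$ be the spinor from the last part of Lemma~\ref{spinor}, normalized by $\|\Psi\|=\|z\|$.

On $G$ write $dF=(\id+b)\,\iota$, where $\iota$ is an orientation-preserving isometry and $\id+b$ is symmetric and positive.
Then $|b|=\alpha$, and we take $\bar e_i=\iota e_i$.
Decompose $\Psi=\Psi^\top+\Psi^\perp$ orthogonally on $G$, where $\Psi^\top$ lies in the line on which all $\sigma_i$ equal $1$.
We have $|\Psi^\perp|\le|\Psi-\pi_+\Psi|$.
So, in addition to \eqref{weight},
\begin{equation}\label{all}
|r|+\int_MW+\|\nabla\Psi\|^2+\int_G\big(|b|^2+|\Psi^\perp|^2\big)\le Ct^2 .
\end{equation}
We regard tensors on $G$ as tensors on $\S^n$, using $F$ on points and $\iota$ on vectors, and extending by zero.
The round volume element then corresponds to $J\,dV_M$.

The following terminology for sequences of tensor-valued measures on $\S^n$ will be convenient.
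A sequence is \emph{negligible} if its mass is $O(t^2)$, and $\approx$ means equality up to a negligible sequence.
A sequence $v$ is \emph{of order $t$} if $v\approx tv'$ with $v'$ bounded in $L^2$.
The weak limit of $v'$ is then called the \emph{limit} of $v$.
We call $v$ \emph{compact} if $v'$ can be chosen to converge in $L^2$.

Products of two functions with $L^2$-norm $O(t)$ are negligible.
A uniformly bounded sequence of order $t$ has $L^2$-norm $O(t)$.
Let $\cG$ be the composition of $d^*$ with the Green operator of the Hodge Laplacian of $\S^n$.
It is compact on $L^2$ and bounded from measures to $L^1$.
Hence it maps sequences of order $t$ to compact sequences.

\smallskip
\emph{Step 1: A frame which is almost closed.}
For a form $\beta$ on $M$, define the current $F_*\beta$ by $\int F_*\beta\wedge\gamma=\int_M\beta\wedge F^*\gamma$.
This operation commutes with $d$, and with $d^\nabla$ for forms with values in $F^*T\S^n$.
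By \eqref{weight} and \eqref{all},
\[
\int_{M\setminus G}w^2+w|\nabla\Psi|\le Ct^2 .
\]
Thus $M\setminus G$ contributes only negligible terms in what follows.

First, $F_*(w^2)-1\approx2(w-1)$ and $dF_*(w^2)\approx2\,dw$ are of order $t$.
A function $v$ on $\S^n$ is the sum of its mean and $\cG dv$.
So $w-1$ is compact.
If $u$ denotes its limit, then $dw$ has limit $du$.

Now define a $1$-form $U$ on $M$ with values in $F^*T\S^n$ by
\[
\langle U(X),Y\rangle=-\re\langle X\Psi Y,\Psi\rangle .
\]
Then $|U|\le Cw^2$ and $\langle(\nabla_XU)e_i,\bar e_j\rangle=-2\re\langle e_i\Psi\bar e_j,\nabla_X\Psi\rangle$.
On $G$ we have $\Psi^\top\bar e_j=e_j\Psi^\top$.
The spinors $e_ie_j\Psi^\top$ with $i<j$ are orthogonal to each other and to $\Psi^\top$, because they lie in different joint eigenspaces.
It follows that, on $G$,
\begin{align*}
U&=(w^2\id+w\,a)\,\iota+O(|\Psi^\perp|^2),\\
\nabla_XU&=\big(X(w^2)\id+w\,\vartheta_X\big)\,\iota+O(|\Psi^\perp|\,|\nabla\Psi|).
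\end{align*}
Here $a$ and $\vartheta_X$ are skew-symmetric and $|a|\le C|\Psi^\perp|$.
Writing $\vartheta_{kij}=\langle\vartheta_{e_k}\bar e_i,\bar e_j\rangle$, Bessel's inequality gives
\begin{equation}\label{bessel}
\tfrac12|\vartheta|^2=\sum_k\sum_{i<j}\vartheta_{kij}^2\le4|\nabla\Psi|^2 .
\end{equation}
Since $d^\nabla\id=0$, the current $B=F_*U-\id$ satisfies
\begin{equation}\label{B}
\begin{aligned}
B&\approx2(w-1)\id+a-b,\\
d^\nabla B(X,Y)&\approx2\,dw(X)Y-2\,dw(Y)X+\vartheta_XY-\vartheta_YX .
\end{aligned}
\end{equation}

Let $h$, $\bar a$ and $\bar\vartheta$ be the limits of $b$, $a$ and $\vartheta$.
Then \eqref{B} gives $d^\nabla(\bar a-h)(X,Y)=\bar\vartheta_XY-\bar\vartheta_YX$ in the sense of distributions.
As $\bar\vartheta_X$ is skew-symmetric, this equation determines it uniquely:
\begin{equation}\label{curl}
\bar\vartheta_{kij}=\nabla_k\bar a_{ij}+\Gamma_{kij},\qquad \Gamma_{kij}=\nabla_ih_{jk}-\nabla_jh_{ik}.
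\end{equation}

Two more equations pass to the limit.
From $D_0\Psi=-\frac r2T\Psi$ we get $|\sum_i(\nabla_{e_i}U)e_i|\le C|r|w^2$, which is negligible.
Also, we may test \eqref{bochner} against functions pulled back by $F$, using $\int W\le Ct^2$ and $P-R_0\approx2(n-1)\tr b$.
This yields
\begin{equation}\label{scalar}
2\nabla_ju+\sum_i\bar\vartheta_{iij}=0,\qquad 2\Delta u=-(n-1)\tr h .
\end{equation}

\smallskip
\emph{Step 2: Removing the diffeomorphism part.}

\smallskip
\emph{Claim:} We have $\|h\|=1$, $\dv h=0$ and $\eta^2\vol\{|b|>\eta\}=o(t^2)$.

\smallskip
\emph{Proof of claim:}
View $B$ as an $\R^{n+1}$-valued form.
Then $dB$ differs from $d^\nabla B$ by a term which is algebraic in $B$, so both $B$ and $dB$ are of order $t$.
Since $H^1(S^n;\R)=0$, we have
\[
B=d\zeta+\cG dB,\qquad \zeta=\cG B,
\]
where $\zeta$ and $\cG dB$ are compact and $d\zeta$ is of order $t$.

The set where $|\zeta|$ or the maximal function of $|d\zeta|$ exceeds $1$ has volume $O(t^2)$.
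Outside this set, $\zeta$ agrees almost everywhere with a function $\zeta'$ on $\S^n$ satisfying $|\zeta'|+|d\zeta'|\le C$.
This is the standard Lipschitz truncation of BV functions \cite[Section~6.6]{EG}.
Both $\zeta'-\zeta$ and $d\zeta'-d\zeta$ are negligible.

Let $\xi$ be the tangential part of $\zeta'$.
By \eqref{B}, the sequence $\nabla\xi-(a-b)$ is compact.
Hence $b+\sym\nabla\xi$ is compact.
Moreover, $\xi/t$ is bounded in $H^1$.
Let $\bar\xi$ be its weak limit.

Given a smooth vector field $V$ on $\S^n$, put
\[
\xi'=\xi+tV,\qquad \Theta(x)=\frac{x+\xi'(x)}{|x+\xi'(x)|}.
\]
The maps $\Theta$ are uniformly Lipschitz.
On $G$, the function $\alpha'=\dist_+d(\Theta\circ F)$ satisfies
\[
\alpha'\le|b+\sym\nabla\xi'|+C\big(|b|^2+|\xi'|^2+|\nabla\xi'|^2\big).
\]
This is Taylor's formula where the bracket is small, and it is trivial elsewhere because $\alpha'$ is bounded.
Therefore
\begin{equation}\label{newstrain}
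\alpha'\le tv+v_1,\qquad v\to|h+\sym\nabla(\bar\xi+V)|\ \text{ in }L^2,
\end{equation}
with functions $v,v_1\ge0$ such that $v_1$ is negligible.

We apply Lemma~\ref{trunc} to $\Lambda=\Theta\circ\phi$.
The function $s=\dist_+d\Lambda$ is bounded.
On $G$ we have
\[
s\circ f\le C(\alpha'+\dist_+df)\le C(\alpha'+\eps+1-\theta).
\]
By \eqref{weight}, it follows that $s\circ\phi^{-1}\le C\eps+Ctv+v_2$ on $\S^n$, where $v_2$ is bounded and negligible.
Since $\eps/\eta\to0$, we obtain
\[
\int_{\{s>c_0\eta\}}s^{3/2}\le C\eta^{-1/2}t^2\int_{\{v>c\eta/t\}}v^2+O(t^2).
\]
The last integral tends to zero, because $v$ converges in $L^2$ and $\eta/t\to\infty$.
Hence $\eta^2m=o(t^2)$, and in particular $m\to0$.

We also need to compare the two volume elements.
If $0\le\beta\le\eta^2$, then the identity $1=(1-\theta)+(\rho_\phi\circ F)J$ and \eqref{weight} give
\begin{equation}\label{measures}
(1-C\eta)\int_{\S^n}\beta\le\int_G\beta\le(1+C\eta)\int_{\S^n}\beta+C\eta^2t^2 .
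\end{equation}
Now use the maps $\phi_k$ from Lemma~\ref{trunc} as competitors and let $k\to\infty$.
Since $\|\min\{v_1,\eta\}\|^2=O(\eta t^2)$, we find from \eqref{newstrain} that
\[
\frac{t^2}{1+\eps}\le Q_0\le\int_G\min\{\alpha',\eta\}^2+C\eta^2m\le t^2\big(\|v\|^2+o(1)\big).
\]
Smooth vector fields are dense in $H^1$.
Thus
\begin{equation}\label{minimal}
\|h+\sym\nabla V\|\ge1\qquad\text{for all vector fields }V\in H^1 .
\end{equation}

On the other hand, let $\hat b=b\min\{1,\eta/|b|\}$.
Then $\int|b-\hat b|\le\|b\|^2/\eta=o(t)$, and $\|\hat b\|^2\le(1+o(1))t^2$ by \eqref{measures}.
So $\hat b/t$ converges weakly to $h$, and $\|h\|\le1$.
In view of \eqref{minimal}, we conclude that $\|h\|=1$, that the convergence is strong, and that $h$ is orthogonal to all tensors $\sym\nabla V$.
The last property means $\dv h=0$.
Finally, $\{|b|>\eta\}$ has volume at most $Ct^2/\eta^2\to0$.
Strong convergence therefore gives
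\[
\eta^2\vol\{|b|>\eta\}=\int_{\{|b|>\eta\}}|\hat b|^2=o(t^2).
\]
This proves the claim.\hfill$\checkmark$

\smallskip
\emph{Step 3: The gradient term is at least $n$.}
Insert \eqref{curl} into the first equation of \eqref{scalar} and take the divergence.
Since $\bar a$ is skew-symmetric and $\dv h=0$, we get $2\Delta u=\Delta\tr h$.
The second equation now says that $(\Delta+n-1)\tr h=0$.
The eigenvalues of $-\Delta$ on $\S^n$ are $0,n,\dots$, so $\tr h=0$.

Assume for the moment that $h$ and $\bar a$ are smooth.
On the unit sphere, a trace-free, divergence-free symmetric tensor satisfies $\sum_k\nabla_k\nabla_ih_{kj}=nh_{ij}$.
This implies $\sum_k\nabla_k\Gamma_{kij}=0$, so $\Gamma$ is $L^2$-orthogonal to $\nabla\bar a$.
It also implies $\frac12\|\Gamma\|^2=\|\nabla h\|^2+n\|h\|^2$.
Hence
\[
\tfrac12\|\bar\vartheta\|^2\ge n\|h\|^2 .
\]
The same inequality holds without the smoothness assumption.
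Indeed, convolution over $\mathrm{SO}(n+1)$ with a smooth approximate identity preserves \eqref{curl} and the conditions on $h$, and it does not increase $\|\bar\vartheta\|$.
By \eqref{bessel}, the bound $|r|\le Ct^2$ and weak lower semicontinuity,
\begin{equation}\label{lower}
\liminf\ t^{-2}\int_MW\ge n .
\end{equation}

\smallskip
\emph{Step 4: The curvature term is at most $n-2$.}
We estimate the right-hand side of \eqref{balance}.
By \eqref{rho}, the bounded function $1-\rho_\phi$ on $F(G)$ is of order $t$ with limit $\tr h=0$.
As $w-1$ is compact and $\delta\le\eps t^2$, formula \eqref{I} gives $I\le o(t^2)$.

By \eqref{xi} we have $\Xi\le C\eta$ everywhere.
Hence $\int_{M\setminus G}\Xi w^2\le C\eta t^2$.
On $G$ we use $w^2\le1+\sqrt\eta+C\eta^{-1/2}(w-1)^2$ and obtain
\[
\int_M\Xi w^2\le(1+\sqrt\eta)\int_G\max\{\Xi,0\}+C\sqrt\eta\,t^2 .
\]
Where $\alpha\le\eta$, we have $\Xi\le(n-2+C\eta)\alpha^2$.
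On the rest of $G$ we have $\Xi\le C\eta^2+C\eta(1-\theta)$, and the integral of this bound is $o(t^2)$ by the claim.
So \eqref{balance} yields
\[
\limsup\ t^{-2}\int_MW\le n-2,
\]
contradicting \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\eps$ from Proposition~\ref{key}.
Then $\delta\ge\eps Q_0\ge0$.
If $\delta=0$, then $Q_0=0$, and Proposition~\ref{apriori} gives the statement about equality.
The first part of the theorem is the case $\rho=1$.
\end{proof}

\begin{proof}[Proof of the corollaries]
For Corollary~A take $f=\id$ and $\kappa=\omega$, and choose $\eps_n$ much smaller than $\eps$.
Part (i) is immediate.
For (ii) put $\rho=dV_g/dV_{\gs}$.
Then $\delta=\omega-\vol(S^n,g)$ and $\theta\equiv1$, so $G$ has full measure.
Since $\alpha\le C\eta$, we have $Q(\phi)\ge c\int|g-\phi^*\gs|^2$ for all $\phi\in\cD$.
Now apply Theorem~\ref{main} and Proposition~\ref{key}.

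In Corollary~B, let $Z$ be the set of points with exactly one preimage.
Every other point has at least two, so the area formula gives
\[
2\omega-\vol(Z)\le\int_M|\det df|\le V .
\]
Thus Theorem~\ref{main} applies with $\kappa=2\omega-V$.
\end{proof}

\section{Proof of Theorem~\ref{example}}

As in \cite{BZ}, we use a long cylinder with two caps.

\begin{proof}[Proof of Theorem~\ref{example}]
Let $a=\sqrt{(n-2)/n}$.
Choose a smooth concave function $\beta\colon[0,\infty)\to[0,\frac\pi2]$ which equals $s/a$ near $s=0$ and equals $\frac\pi2$ on some interval $[s_0,\infty)$.
For $\ell>2s_0$ and $s\in[0,\ell]$ put
\[
\psi(s)=a\sin\beta\big(\min\{s,\ell-s\}\big).
\]
Then $g=ds^2+\psi(s)^2g_{\S^{n-1}}$ is a smooth metric on $S^n$.
Since $\psi''\le0$ and $\psi'^2\le1-\psi^2/a^2$, we have
\[
\scal_g=(n-1)\Big((n-2)\frac{1-\psi'^2}{\psi^2}-2\frac{\psi''}\psi\Big)\ge\frac{(n-1)(n-2)}{a^2}=n(n-1).
\]

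In polar coordinates, let $f(s,y)=(\pi s/\ell,y)$.
This is a diffeomorphism onto $\S^n$.
Its singular values are $\pi/\ell$ and, with multiplicity $n-1$, the number $\sin(\pi s/\ell)/\psi(s)$.
By concavity, $\psi(s)\ge a\min\{1,s/s_0,(\ell-s)/s_0\}$.
Hence all singular values are at most $1/a$ when $\ell$ is large.
Then $|\det df|\le\pi a^{1-n}/\ell$, which is at most $\tau$ for large $\ell$.
\end{proof}

\end{document}
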